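\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title[Horocycle Averages and Coboundaries]{Horocycle Averages and Coboundaries:\\
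A Short Proof of the Resonance Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adam and Baladi expanded the horocycle integrals of a codimension one mixing Anosov flow in terms of Ruelle--Pollicott resonances, under a Dolgopyat condition. We give a short proof of this expansion. It takes place in the space of sums of a H\"older function and a horocycle coboundary, where horocycle integrals are continuous by construction and the Lasota--Yorke bound comes from one change of variables. The original statement must be amended, mainly because its Dolgopyat condition, as printed, holds for every flow. We show why, and we prove the amended statement.
\end{abstract}
\maketitle

\section{Introduction}

Let $g_\alpha$ be a topologically mixing Anosov flow on a closed manifold $M$, with topological entropy $\htop$, whose strong stable bundle $E_-$ is an oriented line bundle. Motion along the strong stable leaves defines a second flow, the \emph{horocycle flow} $h_\rho$. It has a single invariant probability measure $\mu$ \cite{BM}, so the \emph{horocycle integrals}
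\[
\gamma_x(\varphi,T)=\int_0^T\varphi(h_\rho x)\,\dd\rho
\]
of a continuous function are equal to $T\mu(\varphi)+o(T)$.

For hyperbolic surfaces, Flaminio and Forni \cite{FF} used representation theory to expand the term $o(T)$ in powers of $T$ (see \cite{Ra} for a short proof). Giulietti and Liverani \cite{GL} proposed to read such powers from the spectrum of a transfer operator, and did so for Anosov diffeomorphisms of the two-torus. Adam and Baladi then treated $C^r$ flows with $C^{r-1}$ stable bundle, for $r>2$. Their main result \cite[Theorem~4.8]{AB} writes $\gamma_x(\varphi,T)-T\mu(\varphi)$, under a Dolgopyat condition, as a finite sum of terms of size $T^{\Re\lambda/\htop}(\log T)^{j-1}$ and a smaller remainder. Here $\lambda$ runs over the resonances of a semigroup $\LL_\alpha$ of transfer operators in a half-plane $\Re\lambda>\delta$. Castorrini and Ravotti \cite{CR}, also using anisotropic spaces, have since obtained power law convergence for all closed negatively curved surfaces.

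The proof in \cite{AB} builds Sobolev spaces $W_p^{s,t,q}(M)$ from cone systems and Paley--Littlewood decompositions. It imports the peripheral spectrum from \cite{GLP} and a decomposition of the semigroup from \cite{Bu}, and it cuts each orbit into $O(\log T)$ smooth pieces. Our proof of the expansion (Theorem~\ref{t:main}) needs none of these steps. It rests on two observations about the generator $U$ of $h_\rho$. First, coboundaries do not grow under the semigroup, since
\[
\LL_\alpha(Uu)=U(u\circ g_{-\alpha})\,.
\]
Second, a function differs by a coboundary from its average along horocycle arcs, and this average is smooth in the only direction in which $\LL_\alpha$ spoils regularity. We can therefore work in the space of sums $f+Uu$, with $f$ H\"older and $u$ continuous.

As printed, \cite[Theorem~4.8]{AB} is false, and Theorem~\ref{t:main} is an amended version. The printed Dolgopyat condition holds for every flow and every $\delta$, so hyperbolic surfaces contradict the finiteness of the sum. The argument of \cite{AB} has two steps. A weak resolvent bound, used outside its printed range, gives a strong bound for a new value of $\delta$; the strong bound then gives the expansion for that value. We prove both steps (Proposition~\ref{p:ws} and Theorem~\ref{t:main}), for the same flows and observables and with the same remainder. In addition, the eigendistributions must be applied to $\varphi-\mu(\varphi)$, as they are in the proof in \cite{AB}, rather than to $\varphi$.

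\smallskip
Section~\ref{s:space} introduces the operators and the Banach space. Section~\ref{s:spec} describes the spectrum and relates the two Dolgopyat bounds. The expansion is stated and proved in Section~\ref{s:horo}. Appendix~\ref{a:comp}, on which the proof does not depend, justifies the amendments and shows that our weak bound is a necessary condition.

\smallskip
A few remarks are in order.

\smallskip
(a) Several ideas are borrowed. The closest precedent for our space is in Forni's work \cite{Fo} on pseudo-Anosov maps, where eigencurrents are sums of a regular form and the differential of a continuous function; see also \cite{FGL}. The integrals of our eigenvectors are analogues of the cocycles of Bufetov and Forni \cite{BF}. The parametrix \eqref{e:param} is of the kind used in \cite{GGHW}. The Neumann series and the contour shift are as in \cite{Li,Bu}. Proposition~\ref{p:ws} combines mollification, as in \cite{BL,AB}, with the thickening of leaves that goes back to Margulis \cite{Ma}.

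\smallskip
(b) No result of \cite{AB} enters the proof of Theorem~\ref{t:main}. The statement in \cite{AB} is phrased in terms of the discrete spectrum on $W_p^{s,t,q}(M)$. We do not redo the theory of these spaces. Lemma~\ref{l:intr} shows that any such space gives the same resonances and eigendistributions as ours.

\smallskip
(c) The essential spectral gap, which is a hypothesis in \cite{AB}, always holds on our space (Lemma~\ref{l:exp}). Also, the eigendistributions in the expansion are invariant under $h_\rho$ (Proposition~\ref{p:spec}(ii)). This was left open in \cite{AB}; for smooth contact flows in dimension three it is due to Faure and Guillarmou \cite{FG}.

\section{The Transfer Operators and the Banach Space}\label{s:space}

\subsection{The Horocycle Flow. The Transfer Operators. Renormalisation}\label{s:setting}
Fix $r>2$ and a closed connected Riemannian manifold $M$ of dimension $d$. Let $g_\alpha$ be a topologically mixing $C^r$ Anosov flow, with splitting $TM=E_-\oplus E_+\oplus\real X$, where $X=\partial_\alpha g_{-\alpha}|_{\alpha=0}$. For some $\theta<1$ and all $\alpha\ge0$, the norms of $\D g_\alpha|_{E_-}$ and $\D g_{-\alpha}|_{E_+}$ are thus at most $C\theta^\alpha$. We assume that $E_-$ is one-dimensional, orientable and $C^{r-1}$, and we let $h_\rho$ be a $C^r$ reparametrisation of the unit speed horocycle flow. Its generator $U$ is a nowhere vanishing $C^{r-1}$ section of $E_-$.

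Define the weight $\phi_\alpha>0$, the transfer operators, and the potential by
\[
\D g_{-\alpha}U=\phi_\alpha\cdot U\circ g_{-\alpha}\,,\qquad
\LL_\alpha\varphi=\phi_\alpha\cdot\varphi\circ g_{-\alpha}\,,\qquad
V=\partial_\alpha\phi_\alpha|_{\alpha=0}\,.
\]
The maps $(\rho,x)\mapsto h_\rho x$ and $(\alpha,x)\mapsto\phi_\alpha(x)$ are $C^{r-1}$. As in \cite{AB}, the potential is\footnote{This is a standing assumption there, see \cite[\S2.1]{AB}. It is automatic if the vector field $X$ is $C^r$.} $C^{r-1}$. We have $g_{-\alpha}h_\rho x=h_{\tau(\rho,-\alpha,x)}g_{-\alpha}x$, with \emph{renormalisation time} $\tau(\rho,-\alpha,x)=\gamma_x(\phi_\alpha,\rho)$. A change of variables gives
\begin{equation}\label{e:ren}
\gamma_x(\LL_\alpha\varphi,\rho)=\gamma_{g_{-\alpha}x}\bigl(\varphi,\tau(\rho,-\alpha,x)\bigr)\,.
\end{equation}

We use three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Unique ergodicity} \cite{BM}. If $f$ is continuous, $\gamma_x(f,T)/T\to\mu(f)$ uniformly in $x$.
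\item[(F2)] \emph{Growth of stable arcs.} There is $C_M\ge1$ such that, for all $x\in M$ and $\alpha\ge0$,
\[
C_M^{-1}e^{\htop\alpha}\le\tau(1,-\alpha,x)=\int_0^1\phi_\alpha(h_\rho x)\,\dd\rho\le C_Me^{\htop\alpha}\,.
\]
This holds because $g_{-\alpha}$ multiplies the Margulis measure \cite{Ma} of a stable arc by $e^{\htop\alpha}$, and the measures of unit arcs are bounded above and below.
\item[(F3)] \emph{Absolute continuity} \cite{An}. On the union of the local weak unstable manifolds through a short stable arc, the volume is uniformly comparable to the integral, along the arc, of the leaf volumes.
\end{enumerate}
The maps $h_\rho$, $|\rho|\le1$, have bounded Jacobians, so integrating (F2) over $M$ gives
\begin{equation}\label{e:L1}
C^{-1}e^{\htop\alpha}\le\int\phi_\alpha\,\dd\vol\le Ce^{\htop\alpha}\,,\qquad\alpha\ge0\,.
\end{equation}

\subsection{Coboundaries. Averaging Along Horocycles. The Space $\BB$}
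We view functions as distributions through $\langle\varphi,\psi\rangle=\int\varphi\psi\,\dd\vol$. The \emph{coboundary} $Uu$ of a continuous function $u$ is the distribution $\psi\mapsto-\langle u,\divv(\psi U)\rangle$. For continuous $f$,
\begin{equation}\label{e:cob}
Uu=f\quad\Longleftrightarrow\quad u(h_Tx)-u(x)=\gamma_x(f,T)\ \text{ for all $x$ and $T$.}
\end{equation}
For $\Leftarrow$, integrate against a smooth $\psi$ and differentiate at $T=0$. For $\Rightarrow$, convolve with a mollifier $\chi_\epsilon$ in a chart. Since $U$ is $C^1$, the commutator $U(u*\chi_\epsilon)-(Uu)*\chi_\epsilon$ is $O(\|u\|_{C^0})$. It tends to zero uniformly for smooth $u$, hence for continuous $u$ (Friedrichs' lemma). We may thus pass to the limit in the identity for $u*\chi_\epsilon$.

For $\varphi=f+Uu$, with $f$ and $u$ continuous, we set
\begin{gather*}
\gamma_x(\varphi,T)=\gamma_x(f,T)+u(h_Tx)-u(x)\,,\qquad
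\|\varphi\|_*=\sup_{x\in M,\ 0\le T\le1}|\gamma_x(\varphi,T)|\,,\\
\LL_\alpha\varphi=\LL_\alpha f+U(u\circ g_{-\alpha})\,,\qquad\mu(\varphi)=\mu(f)\,.
\end{gather*}
Then \eqref{e:ren} remains true. By \eqref{e:cob}, the distribution $\varphi$ vanishes if and only if all $\gamma_x(\varphi,T)$ do. So these definitions do not depend on the decomposition of $\varphi$, and $\|\cdot\|_*$ is a norm.

Fix a smooth $w\ge0$ of integral one, compactly supported in $(0,1)$. For $\varphi$ as above, define two continuous functions by
\[
S\varphi(x)=-\int w'(\rho)\gamma_x(\varphi,\rho)\,\dd\rho\,,\qquad
K\varphi(x)=\int w(\rho)\gamma_x(\varphi,\rho)\,\dd\rho\,.
\]
Clearly $\|S\varphi\|_{C^0}\le C\|\varphi\|_*$ and $\|K\varphi\|_{C^0}\le\|\varphi\|_*$. If $\varphi$ is continuous, $S\varphi$ is the average $\int w(\rho)\,\varphi\circ h_\rho\,\dd\rho$.

\begin{lemma}[Averaging]\label{l:av}
For $\varphi=f+Uu$ as above and $\alpha\ge0$,
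\[
\varphi=S\varphi-UK\varphi\,,\qquad
\|\LL_\alpha\varphi\|_*\le C_Me^{\htop\alpha}\|S\varphi\|_{C^0}+2\|\varphi\|_*\,.
\]
\end{lemma}

\begin{proof}
Since $\gamma_{h_Tx}(\varphi,\rho)=\gamma_x(\varphi,\rho+T)-\gamma_x(\varphi,T)$, we have
\[
K\varphi(h_Tx)+\gamma_x(\varphi,T)=\int w(\rho-T)\gamma_x(\varphi,\rho)\,\dd\rho\,,
\]
and the $T$-derivative of the right-hand side is $S\varphi(h_Tx)$. Hence $UK\varphi+\varphi$ and $S\varphi$ have the same horocycle integrals, which proves the identity. It gives $\LL_\alpha\varphi=\LL_\alpha S\varphi-U((K\varphi)\circ g_{-\alpha})$, and the inequality follows from (F2).
\end{proof}

Fix a non-integer $t\in(0,r-2)$ and put $m=\lfloor t\rfloor$. Let $c^t$ be the closure of $C^\infty(M)$ in the H\"older space $C^t(M)$. It contains $C^{r-2}(M)$.

\begin{definition}[The Banach Space]
Let $\BB$ be the space of distributions $\varphi=f+Uu$ with $f\in c^t$ and $u\in C^0(M)$. The norm $\|\varphi\|_\BB$ is the infimum of $\|f\|_{C^t}+\|u\|_{C^0}$ over all such decompositions.
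\end{definition}

Being the quotient of $c^t\oplus C^0(M)$ by a closed subspace, $\BB$ is a Banach space, and $\|\varphi\|_*\le2\|\varphi\|_\BB$. Smooth functions are dense in $\BB$, because $Uu\in c^t$ for smooth $u$. The semigroup $(f,u)\mapsto(\LL_\alpha f,u\circ g_{-\alpha})$ is bounded for bounded $\alpha$ and has continuous orbits on smooth pairs. It is therefore strongly continuous, and so is its quotient $\LL_\alpha$ on $\BB$. Let $P$ be the generator on $\BB$, and let $\RR_z=(z-P)^{-1}$. If $\varphi\in C^{r-1}(M)$, then $(X+V)\varphi\in c^t$ and $\LL_\alpha\varphi-\varphi=\int_0^\alpha\LL_\beta(X+V)\varphi\,\dd\beta$. So $\varphi$ is in the domain of $P$, and $P\varphi=(X+V)\varphi$.

\section{The Spectrum of the Generator and Bounds on the Resolvent}\label{s:spec}

\subsection{The Exponent $\lambda_*^t$. A Lasota--Yorke Bound}
The essential spectrum will be controlled by
\[
\lambda_*^t=\limsup_{\alpha\to\infty}\frac1\alpha\log\sup_{x\in M}
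\int_0^1\bigl(\phi_\alpha\|\D g_{-\alpha}|_{E_+}\|^t\bigr)(h_\rho x)\,\dd\rho\,.
\]
This number is nonincreasing in $t$, so nothing is lost by excluding integer $t$. With $J_\alpha=|\det\D g_{-\alpha}|$, $s<0$ and $p>1$, the exponent used in \cite{AB} is
\[
\lambda_{\min}^{s,t,p}=\lim_{\alpha\to\infty}\frac1\alpha\log\sup_M
\Bigl(\phi_\alpha J_\alpha^{-1/p}
\max\bigl\{\|\D g_{-\alpha}|_{E_+}\|^t,\|\D g_{-\alpha}|_{E_-}\|^{s}\bigr\}\Bigr)\,.
\]

\begin{lemma}[Comparing the Exponents]\label{l:exp}
For every $t>0$, we have $\lambda_*^t<\htop$ and $\lambda_*^t\le\lambda_{\min}^{s,t,p}$.
\end{lemma}

\begin{proof}
By (F2), $\lambda_*^t\le\htop+t\log\theta$. If $\lambda'>\lambda_{\min}^{s,t,p}$, then
\[
\phi_\alpha\|\D g_{-\alpha}|_{E_+}\|^t\le Ce^{\lambda'\alpha}J_\alpha^{1/p}\le Ce^{\lambda'\alpha}(1+J_\alpha)\,.
\]
It thus suffices to bound the integral of $J_\alpha$ over short stable arcs, uniformly in $\alpha\ge0$. Since $\log J_\alpha=\int_0^\alpha(\divv X)\circ g_{-\beta}\,\dd\beta$ and $\divv X$ is H\"older, $J_\alpha$ varies by a bounded factor on each local weak unstable manifold. By (F3), the integral is at most $C\int J_\alpha\,\dd\vol=C\,\vol(M)$.
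\end{proof}

For $\ell\ge1$ and $z\in\complex$, consider the time average
\[
A_z=\int w(\alpha-\ell)e^{-z\alpha}\LL_\alpha\,\dd\alpha\,.
\]
The operator $SA_z$ acts on $c^t$. It averages along both $U$ and $X$, so only unstable derivatives, which are contracted, appear in its leading term:

\begin{lemma}[Lasota--Yorke Bound]\label{l:LY}
For each $\lambda'>\lambda_*^t$ there is $C_0<\infty$ with the following property. For all $\ell\ge1$ and $\Re z\ge\lambda'$ there is $C_{\ell,z}<\infty$ such that
\[
\|SA_zf\|_{C^t}\le C_0e^{(\lambda'-\Re z)\ell}\|f\|_{C^t}+C_{\ell,z}\|f\|_{C^m}\,,\qquad\forall f\in c^t\,.
\]
\end{lemma}

\begin{proof}
In this proof, constants denoted $C$ do not depend on $\ell$ or $z$. Write $[\,\cdot\,]_B$ for the $(t-m)$-H\"older seminorm on a ball $B\subset\real^d$. If $k\colon\overline B\to\complex$ and $F\colon\overline B\to M$ are $C^{r-1}$, then
\begin{equation}\label{e:comp}
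[\D^m(k\cdot f\circ F)]_B\le C\sup_B|k|\,\sup_B\|\D F\|^t\,\|f\|_{C^t}+C_{k,F}\|f\|_{C^m}\,,
\end{equation}
where $C_{k,F}$ depends only on $B$ and the $C^{r-1}$ norms of $k$ and $F$. To see this, embed $M$ in a Euclidean space and extend $f$ using a fixed tubular neighbourhood. The only term of $\D^m(k\cdot f\circ F)$ with $m$ derivatives on $f$ is $k\cdot(\D^mf\circ F)(\D F,\dots,\D F)$. The increment of its factor $\D^mf\circ F$ gives the first term in \eqref{e:comp}, and all other increments give the second.

Now let
\[
G(x)=SA_zf(x)=\iint w(\rho)w(\alpha-\ell)e^{-z\alpha}\phi_\alpha(h_\rho x)\,f(g_{-\alpha}h_\rho x)\,\dd\rho\,\dd\alpha\,.
\]
Clearly $\|G\|_{C^m}\le C_{\ell,z}\|f\|_{C^m}$. Work in a fixed finite atlas. It is enough to bound $[\D^mG]_B$ for some ball $B$, however small, around each point $x_0$. Indeed, finitely many such balls form a cover, and pairs of points further apart than its Lebesgue number are handled by $\|G\|_{C^m}$.

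Translate the chart so that $x_0=0$. For $v\in\real^d$ and $\rho\in[0,1]$, decompose
\[
\D h_\rho(x_0)v=v_+(\rho)+\xi_0(\rho)(v)\,U+\zeta_0(\rho)(v)\,X\,,\qquad v_+(\rho)\in E_+\,,\quad|v_+(\rho)|\le C|v|\,.
\]
The linear forms $\xi_0(\rho)$ and $\zeta_0(\rho)$ are continuous in $\rho$. Let $\xi$ and $\zeta$ be smooth compactly supported families of linear forms approximating them on $[0,1]$. For small $x$, the map
\[
(\rho,\alpha)\mapsto(\tilde\rho,\tilde\alpha)=\bigl(\rho-\xi(\rho)(x),\ \alpha-\zeta(\rho)(x)\bigr)
\]
is a diffeomorphism of $\real^2$. Changing variables, and using that $w$ vanishes near $0$ and $1$, we get for small $x$
\[
G(x)=\int_\ell^{\ell+1}\!\!\int_0^1k_{\rho,\alpha}(x)\,f(F_{\rho,\alpha}(x))\,\dd\rho\,\dd\alpha\,,
\]
where
\[
F_{\rho,\alpha}(x)=g_{-\tilde\alpha}h_{\tilde\rho}x\,,\qquad
k_{\rho,\alpha}(x)=w(\tilde\rho)w(\tilde\alpha-\ell)e^{-z\tilde\alpha}\phi_{\tilde\alpha}(h_{\tilde\rho}x)\bigl(1-\xi'(\rho)(x)\bigr)
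\]
are $C^{r-1}$ in $x$, uniformly in $(\rho,\alpha)\in[0,1]\times[\ell,\ell+1]$. By construction,
\[
\D F_{\rho,\alpha}(x_0)v=\D g_{-\alpha}\bigl(v_+(\rho)+(\xi_0-\xi)(\rho)(v)\,U+(\zeta_0-\zeta)(\rho)(v)\,X\bigr)\,.
\]
Take $\xi,\zeta$ close enough to $\xi_0,\zeta_0$, and then $B$ small enough, depending on $\ell$ and $z$. Then, for all these $(\rho,\alpha)$,
\[
\sup_B\|\D F_{\rho,\alpha}\|\le C\|\D g_{-\alpha}|_{E_+}\|(h_\rho x_0)\,,\qquad
\sup_B|k_{\rho,\alpha}|\le Ce^{-\alpha\Re z}\phi_\alpha(h_\rho x_0)\,.
\]
Apply \eqref{e:comp} and integrate. By the definition of $\lambda_*^t$, the coefficient of $\|f\|_{C^t}$ is at most $C\int_\ell^{\ell+1}e^{(\lambda'-\Re z)\alpha}\,\dd\alpha\le Ce^{(\lambda'-\Re z)\ell}$.
\end{proof}

\subsection{Discrete Spectrum. Peripheral Spectrum. Intrinsicness}
We need two standard results on operators in Banach spaces. If $A$ maps the unit ball into finitely many balls of radius less than one, then its essential spectral radius is less than one \cite{Nu}, so $I-A$ is Fredholm. If a holomorphic family of Fredholm operators on a connected open set is invertible at one point, then its inverse is meromorphic, with polar parts of finite rank \cite[Theorem~C.8]{DZ}.

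A \emph{resonance} is a point $\lambda$ in the spectrum of $P$ with $\Re\lambda>\max\{0,\lambda_*^t\}$.

\begin{proposition}[Resonances]\label{p:spec}\leavevmode
\begin{enumerate}
\item[(i)] Each resonance $\lambda$ is an isolated eigenvalue, whose spectral projector $\Pi_\lambda$ has finite rank.
\item[(ii)] We have $\Pi_\lambda Uu=0$ for all $u\in C^0(M)$, and $S$ is injective on the range of $\Pi_\lambda$.
\item[(iii)] The resonances have no accumulation point in $\{\Re z>\lambda_*^t\}$, even if $\lambda_*^t<0$.
\item[(iv)] The only resonance with $\Re\lambda\ge\htop$ is $\htop$. It is simple, $\mu\circ\LL_\alpha=e^{\htop\alpha}\mu$, and $\ker\Pi_{\htop}=\ker\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $\sigma>\max\{0,\lambda_*^t\}$. By Lemma~\ref{l:av},
\[
A_z(f+Uu)=SA_zf+U\Bigl(\int w(\alpha-\ell)e^{-z\alpha}u\circ g_{-\alpha}\,\dd\alpha-KA_zf\Bigr)\,.
\]
By Lemma~\ref{l:LY}, we may therefore fix $\ell$ so large that, for all $\Re z>\sigma$,
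\begin{equation}\label{e:LYB}
\|A_z(f+Uu)\|_\BB\le\tfrac14\bigl(\|f\|_{C^t}+\|u\|_{C^0}\bigr)+C_z\|f\|_{C^m}\,.
\end{equation}
By Arzel\`a--Ascoli, the unit ball of $c^t$ contains a finite $\epsilon$-net $\{f_j\}$ for the $C^m$ norm. Applying \eqref{e:LYB} to $f-f_j+Uu$, we see that $A_z$ maps the open unit ball of $\BB$ into the balls of radius $\frac12+C_z\epsilon$ around the $A_zf_j$. So $I-A_z$ is Fredholm. It is holomorphic in $z$ and invertible for large $\Re z$.

Set $\tilde w(\alpha)=\int_\alpha^\infty w(\beta-\ell)\,\dd\beta$ and $Q_z=\int_0^\infty\tilde w(\alpha)e^{-z\alpha}\LL_\alpha\,\dd\alpha$, which is entire in $z$. Integration by parts gives
\begin{equation}\label{e:param}
(z-P)Q_z=I-A_z\,,\qquad Q_z(z-P)=I-A_z
\end{equation}
on the domain of $P$. The first identity extends to $\BB$ because $P$ is closed. Hence $\RR_z=Q_z(I-A_z)^{-1}$ is meromorphic in $\Re z>\sigma$, with polar parts of finite rank.

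(ii) The orbit $\LL_\alpha\Pi_\lambda Uu=\Pi_\lambda U(u\circ g_{-\alpha})$ is bounded, whereas nonzero vectors in the range of $\Pi_\lambda$ grow exponentially. So $\Pi_\lambda Uu=0$. If $\DD=\Pi_\lambda\DD$ and $S\DD=0$, then $\DD=-\Pi_\lambda UK\DD=0$.

(iii) Fix $\sigma>\lambda_*^t$, of either sign, and take $\ell$ large. As in (i), Lemma~\ref{l:LY} shows that $I-SA_z$ is Fredholm on $c^t$ for $\Re z>\sigma$. It is therefore invertible outside a set with no accumulation point in this half-plane. Let $\lambda$ be a resonance with $\Re\lambda>\sigma$, and let $\OO=\OO\circ\Pi_\lambda\ne0$ be an eigenvector of the dual of $P$. By (ii) and Lemma~\ref{l:av}, $\OO(SA_\lambda f)=\OO(A_\lambda f)=\OO(f)$ for all $f$ in the dense subspace $c^t$. So $I-SA_\lambda$ is not onto, and $\lambda$ belongs to that set.

(iv) If $\mu(\varphi)=0$, then $\gamma_x(\varphi,T)=o(T)$ uniformly in $x$, by (F1). With \eqref{e:ren} and (F2), this gives
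\begin{equation}\label{e:small}
\mu(\LL_\alpha\varphi)=0\qquad\text{and}\qquad\|\LL_\alpha\varphi\|_*=o(e^{\htop\alpha})\,.
\end{equation}
Hence $\mu\circ\LL_\alpha=\mu(\phi_\alpha)\mu$. The factor $\mu(\phi_\alpha)$ is multiplicative in $\alpha$ and, by (F2), comparable to $e^{\htop\alpha}$. It therefore equals $e^{\htop\alpha}$. The range of $P-\htop$ thus lies in $\ker\mu$, and $\htop$ is a resonance. By \eqref{e:small}, no eigenvector with $\Re\lambda\ge\htop$ lies in $\ker\mu$. This forces $\lambda=\htop$, a one-dimensional eigenspace, and the absence of a Jordan block. Finally, $\ker\Pi_{\htop}$ is the range of $P-\htop$ and has codimension one, so it equals $\ker\mu$.
\end{proof}

For $\varphi\in c^t$, $n\ge1$ and $\Re z>\htop$, we have
\begin{equation}\label{e:lap}
\RR_z^n\varphi=\int_0^\infty\frac{\alpha^{n-1}e^{-z\alpha}}{(n-1)!}\LL_\alpha\varphi\,\dd\alpha\,,\qquad
S\RR_z^n\varphi=\int_0^\infty\frac{\alpha^{n-1}e^{-z\alpha}}{(n-1)!}S\LL_\alpha\varphi\,\dd\alpha\,.
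\end{equation}
The integrals converge in $L^1(\vol)$ and $C^0(M)$, respectively, by \eqref{e:L1} and (F2). The identities are standard for large $\Re z$, and they extend by analyticity.

\begin{lemma}[Intrinsicness]\label{l:intr}
Let $\WW$ be a Banach space, continuously embedded in the distributions, which contains $C^{r-1}(M)$ continuously and $C^\infty(M)$ densely. Assume that $\LL_\alpha$ extends to a strongly continuous semigroup on $\WW$, and that the spectrum of its generator in a half-plane $\Re z>\sigma\ge\max\{0,\lambda_*^t\}$ consists of isolated eigenvalues of finite multiplicity. Then, in this half-plane, $\WW$ and $\BB$ give the same eigenvalues and Jordan chains, and their spectral projectors agree on $C^r(M)$.
\end{lemma}

\begin{proof}
For smooth $\varphi$ and $\psi$, the two meromorphic functions $\langle\RR_z\varphi,\psi\rangle$ are given by \eqref{e:lap} for large $\Re z$, so they coincide. The Laurent coefficients $(P-\lambda)^j\Pi_\lambda$ therefore agree on $C^\infty(M)$, and by continuity on $C^r(M)$. By density and finiteness of the rank, both projectors have range $\Pi_\lambda C^\infty(M)$.
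\end{proof}

\subsection{Weak and Strong Dolgopyat Bounds}
For $\delta\in(\lambda_*^t,\htop)$, put $\delta_+=\max\{0,\delta\}$, and let $\Sigma_\delta$ be the set of resonances with $\Re\lambda>\delta_+$.

\begin{condition}[Dolgopyat Bounds]\label{c:D}
The \emph{weak bound} holds for $\delta$ if there are $a>0$, $b_0>1$, $\kappa\ge0$, $k\in\mathbb N$ and $C<\infty$ such that, for all $|b|\ge b_0$ and $n\ge1$,
\begin{equation}\label{e:W}
|\langle\RR^n_{a+ib+\htop}\varphi,\psi\rangle|\le\frac{C|b|^\kappa}{(a+\htop-\delta)^n}\|\varphi\|_{C^k}\|\psi\|_{C^k}\,,\qquad\forall\varphi,\psi\in C^\infty(M)\,.
\end{equation}
The \emph{strong bound} holds for $\delta$ if there are $a>0$, $b_0>1$, $\kappa\in[0,1)$ and $C<\infty$ such that, for all $|b|\ge b_0$ and $n\ge1$,
\begin{equation}\label{e:S}
\|S\RR^n_{a+ib+\htop}\varphi\|_{C^0}\le\frac{C|b|^\kappa}{(a+\htop-\delta)^n}\|\varphi\|_{C^{r-2}}\,,\qquad\forall\varphi\in C^{r-2}(M)\,.
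\end{equation}
\end{condition}

These are the counterparts of \cite[Condition~3.12]{AB} and of the conclusion of \cite[Proposition~3.13]{AB}; see \S\ref{a:dolg}.

\begin{lemma}[Finiteness of $\Sigma_\delta$]\label{l:fin}
If either bound holds for $\delta$, then $\Sigma_\delta$ is finite. If the strong bound holds and $\tilde\delta>\delta_+$, then
\begin{equation}\label{e:poly}
\|S\RR_z\varphi\|_{C^0}\le C_{\tilde\delta}|z|^\kappa\|\varphi\|_{C^{r-2}}\qquad\text{for }\Re z\ge\tilde\delta\,,\ |\Im z|\ge b_0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0=a+ib+\htop$ with $|b|\ge b_0$. The Taylor series of $\RR_z$ at $z_0$ is $\sum_{n\ge0}(z_0-z)^n\RR_{z_0}^{n+1}$. By assumption, the series of $\langle\RR_z\varphi,\psi\rangle$, or that of $S\RR_z\varphi$, converges in the disc $|z-z_0|<a+\htop-\delta$. At a resonance $\lambda$ in this disc, the residue $\langle\Pi_\lambda\varphi,\psi\rangle$, or $S\Pi_\lambda\varphi$, would vanish for all smooth $\varphi$ and $\psi$. By density and Proposition~\ref{p:spec}(ii), this is impossible. So $\Sigma_\delta$ lies in the rectangle $\delta\le\Re z\le\htop$, $|\Im z|\le b_0$, and is finite by Proposition~\ref{p:spec}(iii).

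To get \eqref{e:poly}, sum the series with $b=\Im z$ if $\Re z\le a+\htop$, and use \eqref{e:lap} otherwise.
\end{proof}

\begin{proposition}[From the Weak to the Strong Bound]\label{p:ws}
If the weak bound holds for $\delta'$, then the strong bound holds for the number $\delta\in(\delta',\htop)$ defined by
\[
1+\frac{\htop-\delta}a=\Bigl(1+\frac{\htop-\delta'}a\Bigr)^\nu\,,
\]
where $\nu\in(0,1)$ depends only on $d$, $r$, $k$ and $\kappa$.
\end{proposition}

The proof uses the following estimate.

\begin{lemma}[Exact Growth of the Averages]\label{l:lip}
For $j=0,1$ and all $\alpha\ge0$, we have $\|S\LL_\alpha\varphi\|_{C^j}\le Ce^{\htop\alpha}\|\varphi\|_{C^j}$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from (F2). Fix a $C^1$ one-form $\vartheta$ with $\vartheta(U)=1$, and put $\omega=g_{-\alpha}^*(\varphi\vartheta)$, so that $\omega(U)=\LL_\alpha\varphi$. For a unit vector $v\in T_xM$, let $Y_\rho=\D h_\rho(x)v$. Cartan's formula reads $\partial_\rho(\omega(Y_\rho))=\dd(\omega(U))(Y_\rho)+\dd\omega(U,Y_\rho)$. Hence
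\[
\D(S\LL_\alpha\varphi)(x)v=-\int\bigl(w'(\rho)\,\omega(Y_\rho)+w(\rho)\,\dd\omega(U,Y_\rho)\bigr)\,\dd\rho\,.
\]
Both $|\D g_{-\alpha}Y_\rho|$ and $|\D g_{-\alpha}U\wedge\D g_{-\alpha}Y_\rho|$ are at most $C\phi_\alpha(h_\rho x)$, the latter because the stable component of $Y_\rho$ drops out. The integrand is thus at most $C\phi_\alpha(h_\rho x)\|\varphi\|_{C^1}$ in modulus, and (F2) concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ws}]
Fix $|b|\ge b_0$ and $n\ge1$, and set
\[
\TT=a^n\RR^n_{a+ib+\htop}\,,\qquad\Lambda=|b|^\kappa\bigl(1+(\htop-\delta')/a\bigr)^{-n}\,.
\]
By \eqref{e:lap}, \eqref{e:L1}, Lemma~\ref{l:lip} and \eqref{e:W}, we have, for $j=0,1$ and uniformly in $b$ and $n$,
\begin{equation}\label{e:three}
\|S\TT\varphi\|_{C^j}\le C\|\varphi\|_{C^j}\,,\quad
\|\TT\varphi\|_{L^1}\le C\|\varphi\|_{C^0}\,,\quad
|\langle\TT\varphi,\psi\rangle|\le C\Lambda\|\varphi\|_{C^k}\|\psi\|_{C^k}\,.
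\end{equation}
We must show that $\|S\TT\varphi\|_{C^0}\le C\Lambda^\nu$ when $\|\varphi\|_{C^{r-2}}\le1$, for some $\nu$ with $\kappa\nu<1$. This is clear if $\Lambda\ge1$, so assume $\Lambda<1$.

Let $\beta=\min\{r-2,1/2\}$, $\epsilon\in(0,1)$ and $x\in M$. Mollification gives a smooth $\tilde\varphi$ with $\|\varphi-\tilde\varphi\|_{C^0}\le C\epsilon^\beta$ and $\|\tilde\varphi\|_{C^j}\le C\epsilon^{-j}$ for $j\in\{0,1,k\}$. Let $\psi$ be a probability density supported within distance $\epsilon^2$ of $x$, with $\|\psi\|_{C^1}\le C\epsilon^{-2d-2}$. By the first bound in \eqref{e:three},
\[
S\TT\varphi(x)=\langle S\TT\tilde\varphi,\psi\rangle+O(\epsilon^\beta)=\langle\TT\tilde\varphi,S'\psi\rangle+O(\epsilon^\beta)\,,
\]
where $S'\psi=\int w(\rho)|\det\D h_{-\rho}|\,\psi\circ h_{-\rho}\,\dd\rho$ has $C^\beta$ norm at most $C\epsilon^{-2d-2}$. Mollifying $S'\psi$ at scale $\epsilon^{(2d+3)/\beta}$ gives a smooth $\tilde\psi$ with $\|S'\psi-\tilde\psi\|_{C^0}\le C\epsilon$ and $\|\tilde\varphi\|_{C^k}\|\tilde\psi\|_{C^k}\le C\epsilon^{-N}$, where $N=N(d,r,k)$. The last two bounds in \eqref{e:three} now give
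\[
|S\TT\varphi(x)|\le C(\epsilon^\beta+\epsilon^{-N}\Lambda)\,.
\]
Choose $\epsilon^{N+\beta}=\Lambda$, and any $\nu\in(0,\beta/(N+\beta)]$ with $\kappa\nu<1$.
\end{proof}

\section{The Expansion of Horocycle Integrals}\label{s:horo}

\subsection{Main Result}
For each resonance $\lambda$, choose a Jordan basis $\DD_{(\lambda,i,j)}$ of the range of $\Pi_\lambda$, where $1\le i\le n_\lambda$ and $1\le j\le m_{\lambda,i}$, with $(P-\lambda)^j\DD_{(\lambda,i,j)}=0$. The formula
\[
\Pi_\lambda\varphi=\sum_{i,j}\OO_{(\lambda,i,j)}(\varphi)\,\DD_{(\lambda,i,j)}
\]
defines\footnote{This is the numbering used in the proof of \cite[Theorem~4.8]{AB}. A dual Jordan chain runs backwards: its true eigendistribution has $j=m_{\lambda,i}$, and not $j=1$ as in the notation preceding that theorem.} the generalised eigendistributions $\OO_{(\lambda,i,j)}$ of the dual of $P=X+V$.

\begin{theorem}[Resonance Expansion]\label{t:main}
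Let $g_\alpha$ and $h_\rho$ be as in \S\ref{s:setting}, and let $\lambda_*^t<\delta<\htop$. Assume that the strong bound of Condition~\ref{c:D} holds for $\delta$. (By Proposition~\ref{p:ws}, there is such a $\delta$ as soon as the weak bound holds for some $\delta'$.) Then $\Sigma_\delta$ is finite, and the functions
\[
c_{(\lambda,i,j)}(T,x)=T^{-\lambda/\htop}(\log T)^{1-j}\gamma_x(\DD_{(\lambda,i,j)},T)\,,\qquad\lambda\in\Sigma_\delta\,,
\]
are bounded on $[2,\infty)\times M$. For all $\varphi\in C^r(M)$, $x\in M$ and $T\ge2$,
\begin{multline*}
\int_0^T\varphi(h_\rho x)\,\dd\rho=T\mu(\varphi)+\EE_{T,x}(\varphi)\\
+\sum_{\lambda\in\Sigma_\delta\setminus\{\htop\}}\sum_{i,j}
T^{\lambda/\htop}(\log T)^{j-1}c_{(\lambda,i,j)}(T,x)\,\OO_{(\lambda,i,j)}\bigl(\varphi-\mu(\varphi)\bigr)\,,
\end{multline*}
where, for every $\tilde\delta>\max\{0,\delta\}$,
\[
\sup_{x\in M}|\EE_{T,x}(\varphi)|\le C_{\tilde\delta}\,T^{\tilde\delta/\htop}\|\varphi\|_{C^r}\,.
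\]
\end{theorem}

By Lemma~\ref{l:exp}, the range of $\delta$ contains the range $\lambda_{\min}^{s,t,p}<\delta<\htop$ of \cite{AB}. By Lemma~\ref{l:intr}, the set $\Sigma_\delta$ and the distributions $\OO_{(\lambda,i,j)}$ are then those considered there. With Proposition~\ref{p:spec}(iv), the theorem gives:

\begin{corollary}[Power Law]\label{c:power}
If the weak bound holds for some $\delta'$, there are $\epsilon>0$ and $C<\infty$ such that $|\gamma_x(\varphi,T)/T-\mu(\varphi)|\le CT^{-\epsilon}\|\varphi\|_{C^r}$ for all $\varphi\in C^r(M)$, $x\in M$ and $T>0$.
\end{corollary}

\subsection{Proof of Theorem~\ref{t:main}}
The set $\Sigma_\delta$ is finite by Lemma~\ref{l:fin}. Put $\Pi=\sum_{\lambda\in\Sigma_\delta}\Pi_\lambda$, so that $\RR_z(I-\Pi)$ is holomorphic in $\Re z>\delta_+$. Since $\gamma_x(1,T)=T$, we may assume that $\mu(\varphi)=0$, and also that $\|\varphi\|_{C^r}\le1$. Let $\varphi^\perp=(I-\Pi)\varphi$, and fix $\tilde\delta>\delta_+$.

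We first bound the smooth averages of $\LL_\alpha\varphi^\perp$. As $X$ and $V$ are $C^{r-1}$, the function $\varphi$ lies in the domain of $P^2$, and $\|P^j\varphi\|_{C^{r-2}}\le C$ for $j\le2$. The Laplace transform of $\LL_\alpha\varphi^\perp-\varphi^\perp-\alpha P\varphi^\perp$ is $z^{-2}\RR_zP^2\varphi^\perp$. So, for large $\sigma$,
\[
S\LL_\alpha\varphi^\perp=S\varphi^\perp+\alpha SP\varphi^\perp+\frac1{2\pi i}\int_{\Re z=\sigma}\frac{e^{z\alpha}}{z^2}\,S\RR_z(I-\Pi)P^2\varphi\,\dd z\,.
\]
In the strip $\tilde\delta\le\Re z\le\sigma$ we have $\|S\RR_z(I-\Pi)P^2\varphi\|_{C^0}\le C|z|^\kappa$. For bounded $z$ this follows from holomorphy. For large $z$ it follows from \eqref{e:poly}, since $\RR_z\Pi=O(|z|^{-1})$. As $\kappa<1$, we can move the contour to $\Re z=\tilde\delta$, where the integral converges absolutely. Hence
\begin{equation}\label{e:smooth}
\|S\LL_\alpha\varphi^\perp\|_{C^0}\le Ce^{\tilde\delta\alpha}\,,\qquad\alpha\ge0\,.
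\end{equation}

Next, we pass to sharp cutoffs. Let $y(\alpha)=e^{-\tilde\delta\alpha}\|\LL_\alpha\varphi^\perp\|_*$, and define $\alpha_1>0$ by $e^{\tilde\delta\alpha_1}=4$. Apply Lemma~\ref{l:av} to $\LL_\alpha\varphi^\perp$ at time $\alpha_1$. With \eqref{e:smooth}, this gives $y(\alpha+\alpha_1)\le C+y(\alpha)/2$. Since $y\le C$ on $[0,\alpha_1]$, we get
\begin{equation}\label{e:sharp}
\|\LL_\alpha\varphi^\perp\|_*\le Ce^{\tilde\delta\alpha}\,,\qquad\alpha\ge0\,.
\end{equation}

Finally, we renormalise. Given $T\ge2$, define $\alpha$ by $e^{\htop\alpha}=C_MT$. By (F2), there is $\rho\in[0,1]$ with $\tau(\rho,-\alpha,g_\alpha x)=T$. So \eqref{e:ren} gives
\begin{equation}\label{e:final}
|\gamma_x(\psi,T)|\le\|\LL_\alpha\psi\|_*\,,\qquad\forall\psi\in\BB\,.
\end{equation}
Since $\|\LL_\alpha\DD_{(\lambda,i,j)}\|_\BB\le C(1+\alpha)^{j-1}e^{\alpha\Re\lambda}$, the functions $c_{(\lambda,i,j)}$ are bounded. We have $\Pi_{\htop}\varphi=0$ by Proposition~\ref{p:spec}(iv), so that
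\[
\gamma_x(\varphi,T)=\sum_{\lambda\in\Sigma_\delta\setminus\{\htop\}}\sum_{i,j}\OO_{(\lambda,i,j)}(\varphi)\,\gamma_x(\DD_{(\lambda,i,j)},T)+\gamma_x(\varphi^\perp,T)\,.
\]
By \eqref{e:sharp} and \eqref{e:final}, the last term is $O(T^{\tilde\delta/\htop})$, uniformly in $x$. \qed

\appendix
\section{Comparison with the Original Statement}\label{a:comp}

\subsection{The Dolgopyat Condition}\label{a:dolg}
Put\footnote{The spectral bound $\lambda_{\max}$ appearing in \cite{AB} equals $\htop$, by Proposition~\ref{p:spec}(iv) and Lemma~\ref{l:intr}.} $\eta=\htop-\delta'>0$, and let $W_p^{s''}$ be the usual Sobolev space. In \cite[Condition~3.12]{AB} one asks for $s''\in\real$, $a_0>0$, $b_0>1$ and $c_1<1<C_1$ such that
\begin{equation}\label{e:AB}
\|\RR^n_{a+ib+\htop}\varphi\|_{W_p^{s''}}\le C_1(a+\eta)^{-n}\|\varphi\|_{C^1}\,,\qquad n=\lceil\gamma'\log|b|\rceil\,,
\end{equation}
whenever $a\ge a_0$, $|b|\ge b_0$, and
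\begin{equation}\label{e:range}
aC_1<\gamma'<c_1/\log(1+\eta/a)\,.
\end{equation}

\begin{lemma}[The Printed Condition Does Not Depend on the Flow]
If $c_1/C_1<\eta$, this requirement is met for any $a_0$, with $s''<-d$ and $b_0$ large. If $c_1/C_1\ge\eta$, it is never met.
\end{lemma}

\begin{proof}
Let $p_n(\alpha)=a^n\alpha^{n-1}e^{-a\alpha}/(n-1)!$, a probability density with mean $n/a$ and variance $n/a^2$. By \eqref{e:lap} and \eqref{e:L1},
\[
a^n\RR^n_{a+ib+\htop}\varphi=\int_0^\infty p_n(\alpha)e^{-ib\alpha}H(\alpha)\,\dd\alpha\,,
\]
where $H(\alpha)=e^{-\htop\alpha}\LL_\alpha\varphi$ satisfies $\|H\|_{L^1}+\|H'\|_{L^1}\le C\|\varphi\|_{C^1}$. Note also that $a\log(1+\eta/a)$ increases from $0$ to $\eta$.

If $c_1/C_1<\eta$, the range \eqref{e:range} is nonempty only for bounded $a$. For large $|b|$ we have $n\ge2$, so that $p_n(0)=0$ and $p_n'=a(p_{n-1}-p_n)$. One integration by parts bounds the $L^1$ norm of the integral by $C|b|^{-1}\|\varphi\|_{C^1}$. Since $(1+\eta/a)^n\le C|b|^{c_1}$ and $L^1\subset W_p^{s''}$, we get \eqref{e:AB} for large $|b|$.

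If $c_1/C_1\ge\eta$, the range is never empty. Fix $b$, and let $a\to\infty$ with $\gamma'/a\to C_1$. Then $p_n$ concentrates at $\alpha=C_1\log|b|$. Taking $\varphi=1$ in \eqref{e:AB} and integrating over $M$, we get $e^{-\htop\alpha}\int\phi_\alpha\,\dd\vol\le Ce^{-\eta\alpha}$. For large $|b|$ this contradicts \eqref{e:L1}.
\end{proof}

Since the constants may be chosen freely, the printed condition always holds, even if \eqref{e:range} is required to be nonempty at $a=a_0$. Now take the geodesic flow of a closed hyperbolic surface, with $r=10$, $t=-s=p=2$ and $q=1$. Then $\htop=V=1$ and $\lambda_{\min}^{s,t,p}=-1$, so the printed hypotheses hold with $\delta=1/4$. But the Laplace eigenvalues produce infinitely many resonances on the line $\Re\lambda=1/2$ \cite{DFG}, so $\Sigma_{1/4}$ is infinite.

The proof of \cite[Proposition~3.13]{AB} in fact applies \eqref{e:AB} with $\gamma'\log(1+\eta/a)>1$. Suppose accordingly that \eqref{e:AB} holds, for one value of $a$, without the upper limit in \eqref{e:range}. Then our weak bound holds for $\delta'$, with $\kappa=aC_1\log(1+\eta/a)$ and $k$ large. Indeed, the remaining values $n\le aC_1\log|b|+1$ are covered by the $L^1$ bound in \eqref{e:three}.

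That proposition concludes that, for some $\delta<\htop$, the norm of $\RR^n_{a+ib+\htop}$ on $W_p^{s,t,q}(M)$ is at most $C(a+\htop-\delta)^{-n}$, where $n=\lceil\gamma\log|b|\rceil$ and $\kappa:=\gamma\log(1+(\htop-\delta)/a)<1$. This is the estimate from which the expansion is derived in \cite{AB}. It implies our strong bound for every larger $\delta$. To see this, split an arbitrary power of the resolvent into $j$ blocks of length $n$ and one of length $i<n$. The last block has norm at most $Ca^{-i}$ by \cite[Corollary~4.17]{AB}, which costs a factor $|b|^\kappa$. For large $|b|$ we have $C^j\le(1+\epsilon)^{jn}$. Finally, $S$ is bounded from $W_p^{s,t,q}(M)$ to $C^0(M)$ by \cite[Lemma~4.11]{AB}.

\subsection{Necessity of the Weak Bound}
An expansion for any $\delta<\htop$ gives the conclusion of Corollary~\ref{c:power}, and this conclusion implies the weak bound for some $\delta'$. Indeed, with \eqref{e:ren}, (F2) and mollification, it gives $\delta'<\htop$ such that $\|\LL_\alpha\varphi\|_*\le Ce^{\delta'\alpha}\|\varphi\|_{C^1}$ whenever $\mu(\varphi)=0$. For arbitrary smooth $\varphi$, apply this to $(P-\htop)\varphi$. Since $|\langle\,\cdot\,,\psi\rangle|\le C\|\cdot\|_*\|\psi\|_{C^1}$ by Lemma~\ref{l:av}, the derivative of $e^{-\htop\alpha}\langle\LL_\alpha\varphi,\psi\rangle$ is $O(e^{(\delta'-\htop)\alpha})$. Hence
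\[
\langle\LL_\alpha\varphi,\psi\rangle=c\,e^{\htop\alpha}+O(e^{\delta'\alpha})\,,
\]
with $|c|$ and the implied constant at most $C\|\varphi\|_{C^2}\|\psi\|_{C^1}$. Now \eqref{e:lap} gives \eqref{e:W} with $\kappa=0$.

In particular, if one kept the printed condition and left $\delta$ unspecified in the conclusion, one would be asserting the weak bound for every flow with $\lambda_{\min}^{s,t,p}<\htop$. This is proved neither in \cite{AB} nor here.

\subsection{Centring the Observable}
The printed expansion has $\OO_{(\lambda,i,j)}(\varphi)$ in place of $\OO_{(\lambda,i,j)}(\varphi-\mu(\varphi))$. The two versions agree if $\OO_{(\lambda,i,j)}(1)=0$ for all $\lambda\in\Sigma_\delta\setminus\{\htop\}$, and the printed one cannot hold otherwise. Indeed, apply it to a smooth $\varphi$ with $\mu(\varphi)=1$ on which all these distributions vanish. This gives $\|\LL_\alpha(\varphi-1)\|_*=O(e^{\tilde\delta\alpha})$ for every $\tilde\delta>\delta_+$. So $S\RR_z(\varphi-1)$ has no pole in $\Re z>\delta_+$, and $\OO_{(\lambda,i,j)}(1)=0$ by Proposition~\ref{p:spec}(ii).

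However, the time change $U\mapsto U/f$ turns $\LL_\alpha$ into $\varphi\mapsto f^{-1}\LL_\alpha(f\varphi)$, and thus $\OO_{(\lambda,i,j)}(1)$ into $\OO_{(\lambda,i,j)}(f)$. This is nonzero for a suitable smooth $f>0$. So centring is needed for some reparametrisation whenever $\Sigma_\delta\ne\{\htop\}$.

\end{document}
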